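\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem*{mainthm}{Theorem \ref{gluing}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\DK}{\mathfrak{D}_{\mathcal{K}}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\xker}{\mathrm{xker}}
\newcommand{\xcoker}{\mathrm{xcoker}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dist}{\mathrm{dist}}

\title[Linear Gluing on Orbifold Resolutions]{Linear Gluing for Dirac Operators on Orbifold Resolutions:\\ A Short Proof}
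\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Majewski's uniform linear gluing theorem for Dirac operators on orbifold resolutions, comprising the uniform estimate, the exact sequence and the bounded right-inverse. The Green operator of the orbifold controls the regular part and the neck together, and one blow-up argument treats the exceptional set. All three conclusions then follow from a single inequality by linear algebra. No Fredholm theory on the normal cone bundle or on its resolution is needed.

When the singular stratum has positive dimension, the printed statement has to be amended in two places: one derivative lacks a weight, and a spectral condition must be dropped. We show that the statement fails without these amendments, and we prove it with them, in every order of differentiability.
\end{abstract}

\maketitle
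\tableofcontents

\section{Preface}

Many constructions in special holonomy and gauge theory start from a Riemannian orbifold $X$, replace its singular stratum $S$ by a family of ALE spaces of small size $t$, and solve a nonlinear equation on the resulting manifold $X_t$ \cite{JK21,Pla22,Maj25b}. The linearisation is often a Dirac operator $D_t$, and one has to know how its inverse depends on $t$. This raises the following question:
\begin{center}
\textbf{Which sections prevent $D_t$ from being bounded below as $t\to0$?}
\end{center}
Majewski's linear gluing theorem \cite[Thm.~9.1]{Maj25a} names two finite-dimensional spaces. One is the kernel of the orbifold operator $D$. The other is the kernel of the adiabatic residue $\DK$, an operator on $S$ acting on the decaying harmonic sections of the ALE fibres. Their sum is the approximate kernel $\xker(D_t)$. We prove the theorem in the following form, for the explicit range of constants \eqref{constants}.

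\begin{mainthm}
For small $t$ and all $\Phi\in\xker(D_t)^\perp$,
\[
\|\Phi\|_{\mathfrak{D}^{k+1,\alpha}_{\beta;t}}\lesssim\|D_t\Phi\|_{\mathfrak{C}^{k,\alpha}_{\beta-1;t}}.
\]
There is an exact sequence
\[
0\to\ker(D_t)\xrightarrow{i_t}\xker(D_t)\xrightarrow{\ob_t}\xcoker(D_t)\xrightarrow{p_t}\coker(D_t)\to0.
\]
If $\ob_t=0$, then $D_t$ has a right-inverse on its image that is bounded independently of $t$.
\end{mainthm}

Our definitions depart from the printed ones in two places.
\begin{itemize}
\item[(1)] In the domain norm we give the derivatives of top order along $S$ one factor of the weight function. In \cite{Maj25a} they have none.
\item[(2)] We impose no APS-type condition when defining the approximate kernel and cokernel.
\end{itemize}
If $\dim S>0$, the estimate is false without (1) and the exact sequence cannot exist without (2). Both facts are proved in Appendix \ref{amendments}. Thus it is the amended theorem that we prove. Where \cite{Maj25a} leaves the choice of a complement open, we take the $L^2$-orthogonal one.

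The argument in \cite{Maj25a} solves the Dirac equation on the normal cone bundle by Bessel functions. It then develops weighted Fredholm theories on the orbifold and on the resolved normal cone bundle, runs blow-up arguments both on the latter and on $X_t$, and obtains the sequence from anti-gluing equations modelled on Hutchings and Taubes \cite{HT09}. We use none of its results. Our inputs are Schauder estimates, elliptic theory on closed manifolds and orbifolds, and Lockhart--McOwen theory on a single ALE fibre.

Several ideas below are borrowed. Splitting off the fibrewise kernel, weighting it by a power of $t$, estimating the cross terms and arguing by blow-up all come from Walpuski \cite[Sec.~8]{Wal17} and Platt \cite{Pla20,Pla22}. Effective operators on the base of an adiabatic family appear in the work of Bismut and Cheeger \cite{BC89} and Dai \cite{Dai91}. Lemma \ref{liouville} is a variant of \cite[Lem.~A.1]{Wal13}, and Lemma \ref{green} is an elementary potential estimate of Stein--Weiss type \cite{SW58}. The final linear algebra is a Grushin problem \cite{SZ07}. The saving comes from the last two. The potential estimate makes a separate analysis of the neck unnecessary, and the Grushin problem replaces anti-gluing and all existence theory on the model spaces.

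Section \ref{geometry} describes the operators, and Section \ref{setup} the norms. Section \ref{models} contains the three lemmas we need on the model spaces. Section \ref{uniform} proves the theorem and deduces the index formula.

\section{Dirac Bundles on Resolutions of Riemannian Orbifolds}\label{geometry}

In this section we recall the setting of \cite{Maj25a}, written in local coordinates.

\subsection{The Orbifold and its Resolution}

Let $(X,g)$ be a closed Riemannian orbifold of dimension $n$. Its singular set is a closed manifold $S$ of codimension $m\geq2$, whose isotropy group $\Gamma$ acts freely on $\mathbb{R}^m\setminus\{0\}$. Let $E$ be a Hermitian Dirac bundle on $X$ with Dirac operator $D$. Let $r>0$ be a smooth function on $X\setminus S$ that equals the distance to $S$ on a tubular neighbourhood $\{r<r_0\}$.

The normal exponential map and radial parallel transport identify $(X,E)$ near $S$ with the normal cone bundle $N_0=NS/\Gamma$ and the pullback $\widehat E_0$ of $E|_S$. These carry a model metric $g_0$ and a model operator $\widehat D_0=D_{0;V}+D_{0;H}$. Here $D_{0;V}$ is the flat Dirac operator of the fibres, and $D_{0;H}$ is invariant under dilations.

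A local model for the resolution is a fibre bundle $N\to S$ with smooth fibres $M_s$, a vertical metric $g_V$, a horizontal distribution and a Hermitian Clifford module $(\widehat E,h)$. Outside compact sets, $(N,\widehat E)$ is identified with $(N_0,\widehat E_0)$ over $S$. We put $g^t=g_S+t^2g_V$ and fix a smooth function $\rho\geq1$ on $N$ that equals the fibre radius near infinity.

Gluing the \emph{tube} $\{t\rho<r_0\}\subset N$ into $X$ by the dilation with factor $t$ gives a closed manifold $X_t$ with a bundle $E_t$. The weight function $w\geq t$ on $X_t$ equals $t\rho$ on the tube and $r$ elsewhere.

\begin{nota}
Cover $S$ by finitely many coordinate balls $U$ over which $N=U\times M$ and $\widehat E$ is pulled back from $M$. Near infinity these trivialisations come from orthogonal trivialisations of $NS$ and $E|_S$. We write $y$ for coordinates on $U$, and $z$ for coordinates from a finite atlas of $M$ that is Euclidean on the end. Put $x=tz$ and let $\partial$ stand for any of $\partial_y,\partial_x$. Off the tube we use fixed charts of $X$, in which all coordinates count as $y$.

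A coefficient is $O(f)$ if it, and each of its iterated derivatives under $\partial_y$ and $w\partial_x=\rho\partial_z$, is bounded by a constant times $f$. A first order operator is $\Op(f)$ if it has the form $O(f)\,w\partial+O(f)$. All constants, including those in $\lesssim$, are independent of $t$, and $o(1)$ refers to $t\to0$.

Let $\epsilon=t^\lambda$ with $0<\lambda<1$. The cut-off $\chi_i$ is a fixed smooth function of $w/\epsilon$ that vanishes for $w\leq(i-1)\epsilon$ and equals $1$ for $w\geq i\epsilon$. We put $\chi=1-\chi_4$.
\end{nota}

\begin{ass}\label{assmodel}
The model operator on $N$ is $\widehat D^t=t^{-1}D_V+D_H$, where $D_V$ is a fibrewise Dirac operator. The operator $D_H$ is independent of $t$, formally self-adjoint on $(N,g^1)$, and of the form
\[
D_H=\textstyle\sum_ic^i\partial_{y_i}+O(1)\,\rho\partial_z+O(1),
\]
where the $c^i=\cl(\mathrm{d}y_i)$ anticommute with $D_V$. For some $\tau>0$, the metrics $g_V,h$ and the coefficients of $\rho D_V$ and $D_H$, written in terms of $\partial_y$ and $\rho\partial_z$, differ on the end from their counterparts on $N_0$ by $O(\rho^{-\tau})$.
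\end{ass}

\begin{ass}\label{assglue}
The operator $D_t$ is the formally self-adjoint Dirac operator of a Hermitian Dirac bundle $(E_t,h_t)\to(X_t,g_t)$, which agrees with $E\to(X,g)$ on $\{w\geq3\epsilon\}$. On $\{w\leq5\epsilon\}$ we have $g_t=(1+o(1))g^t$, $h_t=(1+o(1))h$ and
\[
D_t=\widehat D^t+Q'+Q'',\qquad Q'=\Op(w),\qquad Q''=\Op(w^{-1}\rho^{-\tau}),
\]
where $Q''$ vanishes on $\{w\leq2\epsilon\}$.
\end{ass}

The stratum $S$ is locally a fixed point set, so it is totally geodesic. The Jacobi equation therefore shows that a radially parallel orthonormal frame for $g$ differs from the corresponding frame for $g_0$ by $O(r^2)$. In radial gauge, Clifford multiplication by this frame is constant along rays, and the connection differs from the pullback connection by $O(r)$. Hence $g-g_0=O(r^2)$ and $D-\widehat D_0=\Op(r)$. With the two assumptions, this gives
\begin{equation}\label{comparison}
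D_t-D=\Op\big(w^{-1}(\rho^{-\tau}+\epsilon^2)\big)
\end{equation}
on the part of the tube where $\rho$ is large.

\begin{rem}
Assumption \ref{assglue} describes the interpolating resolutions of \cite[Sec.~3, Sec.~4]{Maj25a}, once $\widehat E$ is rescaled so that $h$ does not depend on $t$. The glued metric there is $g^t+\chi_3(g_0-g^t)+(g-g_0)$, and the bundle data are glued in the same way. The second summand produces $Q''$. The third, continued over the exceptional set as an $O(w^2)$ tensor, contributes to $Q'$. So do two terms of order zero: the curvature of the horizontal distribution enters as $O(t\rho)$, and the part of the twisting one-form that is not kept in $D_H$ enters as $O(t)$.
\end{rem}

\subsection{The Vertical Kernel and the Adiabatic Residue}\label{vertical}

A rate $\delta$ is \emph{critical} if $D_{0;V}$ has a nonzero homogeneous solution of degree $\delta$. Since the cone is flat, critical rates are integers outside $(1-m,0)$; see \cite{Bar96} for the spectrum of the link. We use the following result of Lockhart and McOwen \cite{LM85}, in the H\"older form of \cite[Ch.~4]{Mar02}. If $\delta$ is not critical, then
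\[
D_V\colon C^{j+1,\alpha}_\delta(M_s)\to C^{j,\alpha}_{\delta-1}(M_s)
\]
is Fredholm, and its image is the annihilator of the kernel at rate $1-m-\delta$. The kernel does not depend on $j$ or $\alpha$, and is constant on intervals of noncritical rates.

In particular, for all $\delta\in(1-m,0)$ the kernel is one and the same space $\K_s$, and the cokernel is dual to $\K_s$. As in \cite[Assumption~5]{Maj25a}, we require the following.

\begin{ass}\label{assrank}
The dimension of $\K_s$ does not depend on $s$.
\end{ass}

Let $\mu_\K\leq1-m$ be such that the elements of all $\K_s$ decay at every rate greater than $\mu_\K$. The value $1-m$ is always allowed. For noncritical $\mu\in(\mu_\K,0)$, the $\K_s$ are the kernels of a smooth family of Fredholm operators at rate $\mu$. By Assumption \ref{assrank} they form a smooth vector bundle $\K\to S$, with local frames $e_j=O(\rho^\mu)$.

Our constants will satisfy $2\mu+m<0$. We may then take the $e_j$ orthonormal in $L^2(M_s,g_V)$ and define the fibrewise projection
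\[
\pi v=\sum_je_j\int_{M_s}\langle v,e_j\rangle .
\]

\begin{defi}
The \textbf{adiabatic residue} is $\DK=\pi D_H\colon\Gamma(S,\K)\to\Gamma(S,\K)$.\hfill$\lozenge$
\end{defi}

The $c^i$ preserve $\K$, since they anticommute with $D_V$. Thus $\DK$ is a formally self-adjoint operator of Dirac type on the closed manifold $S$.

\section{Analytic Setup}\label{setup}

In this section we fix the constants, the norms and the approximate kernel.

\subsection{The Constants}

Let $k\geq0$ be an integer, and for $\beta,\kappa\in\mathbb{R}$ put $\sigma=\frac m2+\beta-\kappa$. We allow all $\alpha,\beta,\kappa,\lambda$ with
\begin{equation}\label{constants}
\begin{gathered}
\max\{1-m,\ \mu_\K+1\}<\beta<\min\{0,\ -m-\mu_\K\},\\
0<\alpha<\sigma<1,\qquad 0<\lambda<\min\Big\{1-\sigma,\ \frac{\sigma}{1+\alpha}\Big\}.
\end{gathered}
\end{equation}
We then choose a noncritical $\mu>\mu_\K$ so close to $\mu_\K$ that
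\begin{equation}\label{mu}
\mu<\beta-1\quad\text{and}\quad\beta+\mu+m<0,\qquad\text{hence}\quad2\mu+m<-1.
\end{equation}
These inequalities make $\pi$ bounded at the rates $\beta$ and $\beta-1$.

\begin{rem}
The assertion of \cite[Thm.~9.1]{Maj25a} is that constants can be chosen with
\[
-\phi+\tfrac m2+\beta<\kappa<\phi+\tfrac m2+\beta-1-\alpha,
\]
where $\phi\geq1$ depends on the geometry. Our condition $\alpha<\sigma<1$ is this inequality for $\phi=1$, so it implies the inequality for every $\phi\geq 1$.

The argument there requires $-m/2<\beta<0$ and $\beta+\mu_\K<-m$ \cite[Sec.~7, Sec.~8.3]{Maj25a}. All such $\beta$ are covered by \eqref{constants}. For $m\geq4$ this holds because $\mu_\K+1\leq2-m\leq-m/2$. For $m=2$ these requirements force $\mu_\K<-1$, so we may take $\mu_\K\leq-2$. The case $m=3$ does not occur, as $\mathbb{RP}^2$ is not a boundary. Our range always contains $(2-m,-1)$, and it is all of $(1-m,0)$ if $\mu_\K\leq-m$. We make no claim outside \eqref{constants}.
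\end{rem}

\subsection{Weighted Function Spaces}

Fix a small $c>0$. Let $|u|_\alpha(p)$ be the $C^{0,\alpha}$-norm of $u$ on the coordinate ball of radius $cw(p)$ about $p$, after rescaling this ball to unit size. For $j\geq l$ put
\[
|u|_{j,l}=\sum_{|I|\leq l,\ |I|+|J|\leq j}\big|(w\partial)^J\partial_y^Iu\big|_\alpha,
\qquad
\|u\|_{j,l;\delta}=\sup w^{-\delta}|u|_{j,l}.
\]
So $j$ derivatives are measured, and up to $l$ of them may be unweighted derivatives along $S$. Other charts, or covariant derivatives, give uniformly equivalent norms. If $A=\Op(f)$, then $|Au|_{j,l}\lesssim f|u|_{j+1,l}$.

The conically fibred $C^{j,\alpha}_\delta$-norm of \cite[Sec.~6.1]{Maj25a} is $\|\cdot\|_{j,j;\delta}$. We use its weights on the whole tube, whereas \cite[Sec.~7]{Maj25a} appears to drop the weights on all derivatives beyond $r=3\epsilon$; Proposition \ref{weightneeded} applies under either convention. Amendment (1) replaces $\|\cdot\|_{k+1,k+1;\beta}$ by $\|\cdot\|_{k+1,k;\beta}$ in the domain.

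\begin{defi}
Put $\varpi\Phi=\pi(\chi\Phi)\in\Gamma(S,\K)$. The \textbf{adapted norms} $\mathfrak{D}=\mathfrak{D}^{k+1,\alpha}_{\beta;t}$ on $C^{k+1,\alpha}(X_t,E_t)$ and $\mathfrak{C}=\mathfrak{C}^{k,\alpha}_{\beta-1;t}$ on $C^{k,\alpha}(X_t,E_t)$ are
\begin{align*}
\|\Phi\|_{\mathfrak D}&=\|\chi\Phi-\varpi\Phi\|_{k+1,k;\beta}+t^{\sigma-\beta}\|\varpi\Phi\|_{C^{k+1,\alpha}(S)}+\|\chi_2\Phi\|_{k+1,k;\beta},\\
\|\Psi\|_{\mathfrak C}&=\|\chi\Psi-\varpi\Psi\|_{k,k;\beta-1}+t^{\sigma-\beta}\|\varpi\Psi\|_{C^{k,\alpha}(S)}+\|\chi_2\Psi\|_{k,k;\beta-1}.
\end{align*}
The first summands are measured on $\{w\leq5\epsilon\}$.\hfill$\lozenge$
\end{defi}

\begin{rem}
The factor $t^{\sigma-\beta}=t^{-\kappa}t^{m/2}$ is the factor $t^{-\kappa}$ of \cite{Maj25a}, where $\K$ carries the $L^2$-metric of $t^2g_V$. There the first summands are measured on all of $N$. This enlarges $\|\Psi\|_{\mathfrak C}$, which only weakens the theorem. To $\|\Phi\|_{\mathfrak D}$ it adds the norm of $\varpi\Phi$ on $\{w\geq5\epsilon\}$. By \eqref{mu}, that is at most a constant times $t^{1-\sigma-\lambda}\|\Phi\|_{\mathfrak D}$.
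\end{rem}

\begin{defi}
The \textbf{approximate kernel and cokernel} are
\[
\xker(D_t)=\ker(\DK)\oplus\ker(D),\qquad\xcoker(D_t)=\coker(\DK)\oplus\coker(D).
\]
We identify them by self-adjointness and define the pregluing map
\[
\gl_t(a,b)=(1-\chi_3)a+\chi_3b.
\]
The space $\xker(D_t)^\perp\subset C^{k+1,\alpha}(X_t,E_t)$ is the $L^2(X_t)$-orthogonal complement of its image.\hfill$\lozenge$
\end{defi}

By Section \ref{vertical} and Lemma \ref{green}, these are the weighted spaces $\xker_\beta$ and $\xcoker_{\beta-1}$ of \cite{Maj25a}, after amendment (2).

\section{Elliptic Theory of the Model Operators}\label{models}

In this section we prove one lemma on the orbifold, one on the blow-up limit and one on integration over the fibres.

\subsection{The Green Operator of the Orbifold}

Let $P$ be the $L^2$-projection onto $\ker(D)$ and let $G$ be the Green operator, so that $GD=DG=1-P$ on distributions. The parametrix construction is local and can be averaged over $\Gamma$. Hence, as on a closed manifold, $G$ is a classical pseudodifferential operator of order $-1$, and its kernel satisfies $|G(p,q)|\lesssim\dist(p,q)^{1-n}$.

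\begin{lem}\label{green}
Let $v$ be a $C^1$-section over $X\setminus S$ such that $r^{-\beta}v$ and $r^{1-\beta}Dv$ are bounded. Then
\[
\sup r^{-\beta}|v|\lesssim\sup r^{1-\beta}|Dv|+\|Pv\|_{L^2}.
\]
As a map from $\{\|v\|_{1,0;\beta}<\infty\}$ to $\{\|f\|_{0,0;\beta-1}<\infty\}$, with weight $r$, the operator $D$ has kernel $\ker(D)$ and image $\ker(P)$.
\end{lem}

\begin{proof}
Let $d=\dist(p,S)$, which is comparable to $r(p)$. We claim that
\begin{equation}\label{potential}
\int_X\dist(p,q)^{1-n}\,r(q)^{\beta-1}\,\mathrm{d}q\lesssim d^\beta.
\end{equation}
On the ball of radius $d/2$ about $p$, the function $r$ is comparable to $d$, so this ball contributes $\lesssim d^\beta$. For $\delta\geq d/2$, the integral of $r^{\beta-1}$ over the ball of radius $2\delta$ is $\lesssim\delta^{n+\beta-1}$, because $\beta-1>-m$. So the shell $\delta\leq\dist(p,q)\leq2\delta$ contributes $\lesssim\delta^\beta$. As $\beta<0$, summing over $\delta=2^{j-1}d$, $j\geq0$, proves \eqref{potential}.

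Cutting $v$ off at distance $\delta$ from $S$ changes $Dv$ by $\lesssim\delta^{\beta-1+m}$ in $L^1$, which tends to zero. So the distributional derivative of $v$ on $X$ is the integrable section $Dv$. Hence $v=GDv+Pv$ and $PDv=0$. With \eqref{potential}, this gives the estimate and the kernel. Conversely, if $Pf=0$, then $v=Gf$ solves $Dv=f$. It has finite norm by \eqref{potential} and interior Schauder estimates.
\end{proof}

\subsection{A Liouville Theorem}

\begin{lem}\label{liouville}
Fix $s\in S$ and freeze $c^i$ and $D_V$ at $s$. If $u$ solves $(\sum_ic^i\partial_{y_i}+D_V)u=0$ on $\mathbb{R}^{n-m}\times M_s$ and $|u|\lesssim\rho^\beta$, then $u$ is independent of $y$ and lies in $\K_s$.
\end{lem}

\begin{proof}
Squaring the operator gives $(\Delta+D_V^2)u=0$, where $\Delta\geq0$ is the Euclidean Laplacian of $g_S(s)$ in $y$. By interior estimates on balls of radius $c\rho$, each derivative of $u$ gains a factor $\rho^{-1}$. Let $v=\partial_y^Iu$ with $|I|=m$. Then $v$ and all its derivatives are $\lesssim\rho^{\beta-m}$, which is square integrable on $M_s$.

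For $\xi\geq0$, let $v_\xi=e^{-\xi\Delta}v$ be the convolution of $v$ with the heat kernel in $y$. Then $\partial_\xi v_\xi=D_V^2v_\xi$. For fixed $y$, the bounded function $F(\xi)=\|v_\xi(y,\cdot)\|^2_{L^2(M_s)}$ satisfies
\[
F'=2\|D_Vv_\xi\|_{L^2}^2\geq0,\qquad F''=4\|D_V^2v_\xi\|_{L^2}^2\geq0.
\]
A bounded, convex, nondecreasing function on $[0,\infty)$ is constant, so $D_Vv=0$. Then $v$ is bounded and harmonic in $y$, hence independent of $y$. Thus $u$ is a polynomial in $y$. Being bounded, it is independent of $y$, and so $D_Vu=0$.
\end{proof}

\subsection{Integration over the Fibres}

Put $f_j=(1-\pi)D_He_j=O(\rho^\mu)$ and $Bv=\sum_je_j\int_{M_s}\langle v,f_j\rangle$. This operator does not depend on the frame, and it vanishes on sections of $\K$. Since the $c^i$ preserve $\K$, a section $\varphi=\sum_j\varphi_je_j$ satisfies $\widehat D^t\varphi=\DK\varphi+\sum_j\varphi_jf_j$. Taking adjoints gives
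\begin{equation}\label{intertwine}
\pi\widehat D^tv=\DK\pi v+Bv
\end{equation}
for all compactly supported $C^1$-sections $v$ over $N$.

\begin{lem}\label{fibre}
Let $T$ be $\pi$ or $B$, let $\psi$ be a section of $\K$, and let $v$ be supported in $\{w\leq4\epsilon\}$. Then
\begin{itemize}
\item[(i)] $|\psi|_{j,j}\lesssim t^{1-\beta}w^{\beta-1}\|\psi\|_{C^{j,\alpha}(S)}$ on the tube;
\item[(ii)] $\|Tv\|_{C^{k,\alpha}(S)}\lesssim t^\beta\|v\|_{k,k;\beta+\alpha}$;
\item[(iii)] $\|T(\chi_3\psi)\|_{C^{k,\alpha}(S)}\lesssim t^{1-\lambda}\|\psi\|_{C^{k,\alpha}(S)}$.
\end{itemize}
\end{lem}

\begin{proof}
Each part uses one inequality of \eqref{mu}. Part (i) holds because $e_j=O(\rho^\mu)$ and $\rho^\mu\leq\rho^{\beta-1}$.

For (ii), let $\|v\|_{k,k;\beta+\alpha}=1$. For fixed $z$, the map $y\mapsto v(y,z)$ has $C^{k,\alpha}$-norm $\lesssim w^\beta$: use the H\"older seminorm for $|y-y'|\leq cw$ and the supremum otherwise. Integrating against $O(\rho^\mu)$ gives $t^\beta\int_1^\infty\rho^{\beta+\mu+m-1}\mathrm{d}\rho\lesssim t^\beta$.

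In (iii) the corresponding integral is $\int_{2\epsilon/t}^\infty\rho^{2\mu+m-1}\mathrm{d}\rho\lesssim t/\epsilon$.
\end{proof}

\section{Uniform Elliptic Theory on the Resolution}\label{uniform}

We now state the theorem precisely and derive it from two estimates.

\begin{thm}[Uniform Linear Gluing]\label{gluing}
Suppose that Assumptions \ref{assmodel}--\ref{assrank} hold. Let $k\geq0$, and let $\alpha,\beta,\kappa,\lambda$ satisfy \eqref{constants}. For all sufficiently small $t$,
\begin{equation}\label{mainestimate}
\|\Phi\|_{\mathfrak{D}^{k+1,\alpha}_{\beta;t}}\lesssim\|D_t\Phi\|_{\mathfrak{C}^{k,\alpha}_{\beta-1;t}}\qquad\text{for all }\Phi\in\xker(D_t)^\perp,
\end{equation}
and there is an exact sequence
\begin{equation}\label{sequence}
0\to\ker(D_t)\xrightarrow{i_t}\xker(D_t)\xrightarrow{\ob_t}\xcoker(D_t)\xrightarrow{p_t}\coker(D_t)\to0.
\end{equation}
If $\ob_t=0$, there is a linear map $R_t$ with $\|R_t\Psi\|_{\mathfrak D}\lesssim\|\Psi\|_{\mathfrak C}$ and $D_tR_t\Psi=\Psi$ for all $\Psi$ in the image of $D_t$.
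\end{thm}

\subsection{A Weighted A Priori Estimate}

Let $(b_j)$ be an orthonormal basis of $\ker(D)$ and put $\Pi u=\sum_j\langle u,\chi_3b_j\rangle_{L^2(X_t)}b_j$. We write $|\cdot|$ for the $L^2$-norm on $\ker(D)$. As $r^{\beta-1}$ is integrable on $X$,
\begin{equation}\label{Pi}
|\Pi u|\lesssim\sup w^{1-\beta}|u|.
\end{equation}

\begin{prop}\label{apriori}
For small $t$ and all $u\in C^{k+1,\alpha}(X_t,E_t)$,
\[
\|u\|_{k+1,k;\beta}\lesssim\|D_tu\|_{k,k;\beta-1}+t^{-\beta}\|\varpi u\|_{C^k(S)}+|\Pi u|.
\]
\end{prop}

\begin{proof}
On the rescaled balls that define the norms, $wD_t$ is uniformly elliptic, with coefficients bounded in every $C^j$. Interior Schauder estimates give
\begin{equation}\label{schauder}
\|u\|_{j+1,0;\beta}\lesssim\|D_tu\|_{j,0;\beta-1}+\sup w^{-\beta}|u|.
\end{equation}

\textbf{Step 1: The orbifold and the neck.} Let $L$ be large and let $t$ be so small that $Lt\leq\epsilon$. Let $\eta$ be a fixed function of $w/(Lt)$ that vanishes for $w\leq Lt$ and equals $1$ for $w\geq2Lt$. Then $\eta u$ is a section over $X$, and
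\[
D(\eta u)=\eta D_tu+\eta(D-D_t)u+\cl(\mathrm{d}\eta)u.
\]
The integrals that define $P(\eta u)$ and $\Pi u$ agree on $\{w\geq3\epsilon\}$, so they differ by $\lesssim\epsilon^{\beta+m}\|u\|_{1,0;\beta}$. Lemma \ref{green}, \eqref{comparison} and \eqref{schauder} therefore give
\[
\|u\|_{1,0;\beta}\lesssim\|D_tu\|_{0,0;\beta-1}+|\Pi u|+\sup_{\rho\leq2L}w^{-\beta}|u|+(L^{-\tau}+\epsilon^2+\epsilon^{\beta+m})\|u\|_{1,0;\beta},
\]
with a constant independent of $L$. We fix $L$ so large that the last term can be absorbed for small $t$.

\textbf{Step 2: The exceptional set.} Suppose the proposition fails for $k=0$. Then there are $t_\ell\to0$ and sections $u_\ell$ with $\|u_\ell\|_{1,0;\beta}=1$ for which its right-hand side tends to zero. By Step 1 there are points $(y_\ell,z_\ell)$ in the compact set $\{\rho\leq2L\}\subset N$ at which $t_\ell^{-\beta}|u_\ell|\gtrsim1$. We may assume that they converge to a point of a fibre $M_s$. Put
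\[
\tilde u_\ell(y,z)=t_\ell^{-\beta}u_\ell(y_\ell+t_\ell y,z).
\]
These sections satisfy $|\tilde u_\ell|\lesssim\rho^\beta$ and are bounded in $C^{1,\alpha}$ on compact subsets of $\mathbb{R}^{n-m}\times M_s$. A subsequence converges in $C^1_{loc}$ to some $\tilde u\neq0$.

In these coordinates $t_\ell D_{t_\ell}$ converges locally to $\sum_ic^i\partial_{y_i}+D_V$, frozen at $s$, and this operator annihilates $\tilde u$. By Lemma \ref{liouville}, $\tilde u\in\K_s$. Since $\rho^{\beta+\mu}$ is integrable on the fibre, dominated convergence gives
\[
\tilde u=\pi\tilde u=\lim_{\ell\to\infty}t_\ell^{-\beta}(\varpi u_\ell)(y_\ell)=0.
\]
This contradiction proves the case $k=0$.

\textbf{Step 3: Derivatives along $S$.} Let $k\geq1$. By induction, $\|u\|_{k,k-1;\beta}$ is bounded by the right-hand side of the proposition.

Consider the finitely many operators $Y=\theta(w)f(y)\partial_{y_i}$ on $X_t$. Here $f$ runs through a partition of unity subordinate to the balls $U$, and $\theta$ is a fixed cut-off, supported in the tube and equal to $1$ for $w\leq r_0/2$. Modulo operators that are $\Op(1)$, they span the $\partial_y$. So $\|u\|_{k+1,k;\beta}$ is uniformly equivalent to the sum of the norms $\|Wu\|_{k+1-l,0;\beta}$, taken over all products $W$ of $l\leq k$ of them.

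As $Y$ has scalar symbol, its commutator with an $\Op(w^{-1})$ operator, such as $D_t$, is again $\Op(w^{-1})$. Therefore
\[
\|D_tWu\|_{k-l,0;\beta-1}\lesssim\|D_tu\|_{k,k;\beta-1}+\|u\|_{k,k-1;\beta}.
\]
Differentiating $\varpi u$ under the integral sign gives $\varpi Wu$, plus integrals of lower derivatives of $u$ against sections that are $O(\rho^\mu)$. Hence
\[
t^{-\beta}\|\varpi Wu\|_{C^0(S)}\lesssim t^{-\beta}\|\varpi u\|_{C^k(S)}+\|u\|_{k,k-1;\beta}.
\]
For $l\geq1$ we have $|\Pi Wu|\lesssim\|u\|_{k,k-1;\beta}$ by \eqref{Pi}, since $wY=\Op(1)$. Applying \eqref{schauder} and the case $k=0$ to each $Wu$ completes the proof.
\end{proof}

\subsection{The Bordered Estimate}

The next inequality contains the whole theorem. It is \eqref{mainestimate} with an element of the approximate cokernel as an additional unknown.

\begin{prop}\label{bordered}
Let $t$ be small, $\Phi\in\xker(D_t)^\perp$, $a\in\ker(\DK)$ and $b\in\ker(D)$. Put $\Psi=D_t\Phi+\gl_t(a,b)$. Then
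\[
\|\Phi\|_{\mathfrak D}+t^{\sigma-\beta}\|a\|_{C^{k+1,\alpha}(S)}+\|b\|_{L^2}\lesssim\|\Psi\|_{\mathfrak C}.
\]
\end{prop}

\begin{proof}
Put $\psi=\varpi\Phi$, $u=\Phi-(1-\chi_3)\psi$ and
\[
\NN=\|u\|_{k+1,k;\beta}+t^{\sigma-\beta}\big(\|\psi\|_{C^{k+1,\alpha}(S)}+\|a\|_{C^{k+1,\alpha}(S)}\big)+\|b\|_{L^2}.
\]
Since $\chi=1$ on the support of $1-\chi_3$, we have
\begin{equation}\label{split}
\chi\Phi-\psi=\chi u-\chi_3\psi,\qquad\text{and hence}\qquad\varpi u=\pi(\chi_3\psi).
\end{equation}
By Lemma \ref{fibre}(i),
\begin{equation}\label{psi}
|\psi|_{k+1,k+1}+|a|_{k+1,k+1}\lesssim t^{1-\sigma}w^{\beta-1}\NN.
\end{equation}
As $w\geq t$ and $t^{1-\sigma}/\epsilon=t^{1-\sigma-\lambda}\to0$, it follows that
\begin{equation}\label{Phi}
|\Phi|_{k+1,k}\lesssim t^{-\sigma}w^\beta\NN\quad\text{on }X_t,\qquad|\Phi|_{k+1,k}\lesssim w^\beta\NN\quad\text{on }\{w\geq\epsilon\}.
\end{equation}
These three displays give $\|\Phi\|_{\mathfrak D}\lesssim\NN$. Lemma \ref{fibre}(i), applied to $\varpi\Psi$, gives $\|\Psi\|_{k,k;\beta-1}\lesssim\|\Psi\|_{\mathfrak C}$, because $\sigma<1$. It suffices to bound each summand of $\NN$ by a constant times $\|\Psi\|_{\mathfrak C}+o(1)\NN$.

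\textbf{Step 1: The section $b$.} Pairing $\Psi$ with $\chi_3b$ in $L^2(X_t)$ gives
\[
\|\chi_3b\|_{L^2}^2=\langle\Psi-(1-\chi_3)a,\chi_3b\rangle-\langle\Phi,D_t(\chi_3b)\rangle .
\]
The left-hand side is $(1+o(1))\|b\|^2_{L^2}$. The section $D_t(\chi_3b)$ has size $\lesssim\epsilon^{-1}\|b\|_{L^2}$ and is supported in $\{2\epsilon\leq w\leq3\epsilon\}$, which has volume $\lesssim\epsilon^m$. By \eqref{Pi}, \eqref{psi} and \eqref{Phi},
\[
\|b\|_{L^2}\lesssim\|\Psi\|_{\mathfrak C}+(t^{1-\sigma}+\epsilon^{\beta+m-1})\NN=\|\Psi\|_{\mathfrak C}+o(1)\NN.
\]

\textbf{Step 2: The section $u$.} Since $D_V\psi=0$,
\[
D_tu=\Psi-\chi_3b-(1-\chi_3)\big(a+D_H\psi+Q'\psi+Q''\psi\big)+[D_t,\chi_3]\psi.
\]
The operators $Q'$, $Q''$ and $[D_t,\chi_3]$ are all $\Op(\epsilon^{-1})$, and $|D_H\psi|_{k,k}\lesssim|\psi|_{k+1,k+1}$. So \eqref{psi} gives
\[
\|D_tu\|_{k,k;\beta-1}\lesssim\|\Psi\|_{\mathfrak C}+\|b\|_{L^2}+t^{1-\sigma-\lambda}\NN.
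\]
By \eqref{split} and Lemma \ref{fibre}(iii), $t^{-\beta}\|\varpi u\|_{C^k(S)}\lesssim t^{1-\sigma-\lambda}\NN$. Since $\Pi\Phi=0$, \eqref{Pi} and \eqref{psi} give $|\Pi u|\lesssim t^{1-\sigma}\NN$. Proposition \ref{apriori} and Step 1 now yield
\[
\|u\|_{k+1,k;\beta}\lesssim\|\Psi\|_{\mathfrak C}+o(1)\NN.
\]

\textbf{Step 3: The sections $\psi$ and $a$.} By Assumption \ref{assglue},
\[
\chi\Psi=\widehat D^t(\chi\Phi)+(1-\chi_3)a+\chi Q'\Phi+Z,\qquad Z=\chi Q''\Phi-[\widehat D^t,\chi]\Phi+\chi\chi_3b.
\]
We apply $\pi$ and use \eqref{intertwine}, \eqref{split} and $B\psi=0$. This gives
\[
\varpi\Psi-\DK\psi-a=B(\chi u)+\pi(\chi Q'\Phi)+\pi Z-B(\chi_3\psi)-\pi(\chi_3a).
\]
The section $Z$ is supported in $\{2\epsilon\leq w\leq4\epsilon\}$. From $w\geq t$ and \eqref{Phi} we obtain
\[
\|\chi u\|_{k,k;\beta+\alpha}\lesssim t^{-\alpha}\NN,\qquad
\|\chi Q'\Phi\|_{k,k;\beta+\alpha}\lesssim\epsilon^{1-\alpha}t^{-\sigma}\NN,\qquad
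\|Z\|_{k,k;\beta+\alpha}\lesssim\epsilon^{-1-\alpha}\NN.
\]
Lemma \ref{fibre}(ii) and (iii) therefore give
\[
t^{\sigma-\beta}\|\DK\psi+a\|_{C^{k,\alpha}(S)}\lesssim\|\Psi\|_{\mathfrak C}+\big(t^{\sigma-\alpha}+\epsilon^{1-\alpha}+t^{\sigma-\lambda(1+\alpha)}+t^{1-\lambda}\big)\NN.
\]
The bracket is $o(1)$ by \eqref{constants}.

Let $(a_j)$ be a basis of $\ker(\DK)$. On $\{w\leq3\epsilon\}$ the volume form of $g_t$ is $(1+o(1))t^m$ times that of $g^1$. As $\rho^{2\mu}$ and $\rho^{\beta+\mu}$ are integrable on the fibres,
\begin{align*}
t^{-m}\langle(1-\chi_3)\psi,(1-\chi_3)a_j\rangle_{L^2(X_t)}&=\langle\psi,a_j\rangle_{L^2(S)}+o(1)\|\psi\|_{C^0(S)},\\
t^{-m}\big|\langle u,(1-\chi_3)a_j\rangle_{L^2(X_t)}\big|&\lesssim t^\beta\NN.
\end{align*}
Since $\Phi$ is orthogonal to $(1-\chi_3)a_j$, it follows that $t^{\sigma-\beta}|\langle\psi,a_j\rangle_{L^2(S)}|\leq o(1)\NN$.

Finally, $a$ is the projection of $\DK\psi+a$ onto $\ker(\DK)$. The elliptic estimate for the fixed operator $\DK$ therefore reads
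\[
\|\psi\|_{C^{k+1,\alpha}(S)}+\|a\|_{C^{k+1,\alpha}(S)}\lesssim\|\DK\psi+a\|_{C^{k,\alpha}(S)}+\sum_j|\langle\psi,a_j\rangle_{L^2(S)}|.
\]
Multiplying by $t^{\sigma-\beta}$ bounds the remaining summand of $\NN$.
\end{proof}

\subsection{Proof of Theorem \ref{gluing}}

Estimate \eqref{mainestimate} is the case $a=0$, $b=0$ of Proposition \ref{bordered}. The proposition also shows that the map
\begin{equation}\label{grushin}
\xker(D_t)^\perp\oplus\xcoker(D_t)\to C^{k,\alpha}(X_t,E_t),\qquad(\Phi,v)\mapsto D_t\Phi+\gl_tv
\end{equation}
is injective. In particular $\gl_t$ is injective, so the codimension of $\xker(D_t)^\perp$ equals $\dim\xcoker(D_t)$. The self-adjoint operator $D_t$ on the closed manifold $X_t$ has index zero. Hence \eqref{grushin} has index zero and is bijective. Write its inverse as $\Psi\mapsto(R_t\Psi,C_t\Psi)$. By Proposition \ref{bordered}, $\|R_t\Psi\|_{\mathfrak D}\lesssim\|\Psi\|_{\mathfrak C}$.

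Every $\Phi\in C^{k+1,\alpha}(X_t,E_t)$ can be written uniquely as $\gl_tv+\Phi'$, with $v\in\xker(D_t)$ and $\Phi'\in\xker(D_t)^\perp$. Define
\[
i_t(\Phi)=v,\qquad\ob_t=C_tD_t\gl_t,\qquad p_t(v')=[\gl_tv'].
\]
Then
\[
D_t\Phi=D_t(\Phi'+R_tD_t\gl_tv)+\gl_t\ob_t(v).
\]
As \eqref{grushin} is injective, for every $v'\in\xcoker(D_t)$ we have
\[
D_t\Phi=\gl_tv'\quad\Longleftrightarrow\quad\Phi'=-R_tD_t\gl_tv\ \text{ and }\ \ob_t(v)=v'.
\]
For $v'=0$ this says that $i_t$ maps $\ker(D_t)$ isomorphically onto $\ker(\ob_t)$. For general $v'$ it says that the kernel of $p_t$ is the image of $\ob_t$. The map $p_t$ is surjective because \eqref{grushin} is. So \eqref{sequence} is exact.

The formula for $D_t\Phi$ also shows that $C_tD_t\Phi=\ob_t(v)$. If $\ob_t=0$, then $C_t$ vanishes on the image of $D_t$, and $D_tR_t$ is the identity there.\qed

\begin{rem}
Suppose that all bundles are orthogonally $\mathbb{Z}_2$-graded and that $D$, $D_V$, $D_H$ and $D_t$ are odd. Then $i_t$ and $p_t$ are even and $\ob_t$ is odd. The half of \eqref{sequence} that begins with $\ker(D_t^+)$ gives the index formula
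\[
\mathrm{ind}(D_t^+)=\mathrm{ind}(D^+)+\mathrm{ind}(\DK^+).
\]
\end{rem}

\appendix
\section{The Necessity of the Two Amendments}\label{amendments}

In this appendix we assume $\dim S>0$ and show that neither amendment can be omitted.

\begin{prop}\label{weightneeded}
Let $0<\lambda<1$, and let $k,\alpha,\beta,\kappa$ be arbitrary. Suppose that the domain norm controls $w^{\gamma-\beta}|\partial_y^{k+1}\Phi|$ on $\{6\epsilon<w<7\epsilon\}$ for some $\gamma<1$. Then \eqref{mainestimate} fails on every family of subspaces whose codimension is bounded as $t\to0$. This applies to the printed norm, for which $\gamma=0$.
\end{prop}

\begin{proof}
Let $q$ bound the codimension. Fix a $(q+1)$-dimensional space $\mathcal F$ of smooth vector-valued functions $f(y,x)$, supported in a small ball inside $\{6<|x|<7\}$. In a chart centred at a point of $S$, put $\Phi=f(y/\epsilon,x/\epsilon)$. For each $t$ there is a unit vector $f\in\mathcal F$ for which $\Phi$ lies in the given subspace.

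On the support of $\Phi$ we have $\chi=0$, $\chi_2=1$ and $D_t=D$. Each derivative costs at most a factor $\epsilon^{-1}$, whether or not it is weighted. Hence $\|D_t\Phi\|_{\mathfrak C}\lesssim\epsilon^{1-\beta}\epsilon^{-k-1}$. On the other hand, $\sup|\partial_{y_1}^{k+1}f|$ is a norm on $\mathcal F$, so the domain norm of $\Phi$ is $\gtrsim\epsilon^{\gamma-\beta}\epsilon^{-k-1}$. The quotient is $\gtrsim\epsilon^{\gamma-1}$, which is unbounded.
\end{proof}

\begin{prop}
Let $1-m<\beta<0$. If the domain of $D$ is restricted by the APS-type condition of \cite[Sec.~6.2, Sec.~7]{Maj25a}, then its cokernel is infinite-dimensional. In particular, no exact sequence \eqref{sequence} exists with the corresponding approximate cokernel.
\end{prop}

\begin{proof}
The condition is imposed on the interior hypersurface $\{r=5\epsilon/2\}$. It requires that the restriction of a section has no component in the positive eigenspaces of certain Dirac operators on $S$. Since $\dim S>0$, these eigenspaces span an infinite-dimensional space. Every smooth section on the hypersurface extends to one with compact support in $X\setminus S$. So the condition defines a subspace $A'$ of infinite codimension in the unrestricted domain $A$.

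The kernel of $D$ on $A$ is finite-dimensional by Lemma \ref{green}. Hence $DA/DA'\cong A/(A'+\ker(D))$ is infinite-dimensional. The other three terms of \eqref{sequence} are finite-dimensional, so the sequence cannot be exact.
\end{proof}

\end{document}
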